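# The transformation double category is the graph of the action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morton and Picken proved that a strict action of a 2-group $G$ on a category $C$ has a transformation double category. It is a groupoid in **Cat**, and its transpose is a category in **Gpd** built from two ordinary action groupoids. We prove this from one observation. The product $C\times G\times C$ is a double category before any action is chosen, and the axioms of an action say exactly that its graph is closed under the operations of this double category. The graph therefore inherits every double category axiom. The proof is self-contained and also gives a converse.

## 1. The theorem

All categories are small. We identify a category $C$ with its set of arrows, and its objects with its identity arrows. Thus $C$ has two unary operations $d,c$ (domain and codomain) and a composition $x'\circ x$, defined when $dx'=cx$. A functor is a map preserving $d,c,\circ$. Products and pullbacks of categories are formed on the sets of arrows. We write $C_0=dC$ for the set of objects and $C_1$ for the bare set of arrows.

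A *strict 2-group* is a category $G$ whose arrows form a group, such that multiplication $G\times G\to G$ is a functor. In particular $d$ is a homomorphism, so $G_0$ is a subgroup and $1$ is an object. Each of the descriptions of a 2-group in [MP] (one-object 2-category, group object in **Cat**, crossed module) provides such a $G$.

A *strict action* of $G$ on $C$ is a map $G\times C\to C$, $(g,x)\mapsto g\cdot x$, satisfying

- **(A1)** $d(g\cdot x)=dg\cdot dx$ and $c(g\cdot x)=cg\cdot cx$;
- **(A2)** $(g'\cdot x')\circ(g\cdot x)=(g'\circ g)\cdot(x'\circ x)$ whenever $g'\circ g$ and $x'\circ x$ are defined;
- **(A3)** $1\cdot x=x$;
- **(A4)** $h\cdot(g\cdot x)=(hg)\cdot x$.

The first two axioms say that the map is a functor. In [MP] the unit law for this functor is displayed only for objects. It must be read for all arrows, as their definition by 2-functors requires. Otherwise any idempotent endofunctor fixing all objects would be an action of the trivial 2-group.

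Given an action, define horizontal and vertical operations on $G\times C$ by

$$d(g,x)=(dg,dx),\quad c(g,x)=(cg,cx),\quad (g',x')\circ(g,x)=(g'\circ g,\;x'\circ x), \tag{H}$$

$$s(g,x)=(1,x),\quad t(g,x)=(1,\,g\cdot x),\quad (h,\,g\cdot x)*(g,x)=(hg,\,x). \tag{V}$$

For a group acting on a set, (V) is the usual definition of the action groupoid.

**Theorem** (Morton–Picken [MP, §§3–4]). *Let a strict 2-group $G$ act strictly on a category $C$.*

**(a)** *The operations (H) and (V) define a double category $C/\!\!/G$. Its category of horizontal arrows is $C$, and its category of vertical arrows is the action groupoid $C_0/\!\!/G_0$.*

**(b)** *$C/\!\!/G$ is a groupoid internal to* **Cat**, *with category of objects $C$ and category of morphisms $G\times C$. The source is the projection and the target is the action. The unit is $x\mapsto(1,x)$, the composition is $\ast$, and the inverse is $(g,x)\mapsto(g^{-1},g\cdot x)$.*

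**(c)** *Its transpose is a category internal to* **Gpd**, *with groupoid of objects $C_0/\!\!/G_0$ and groupoid of morphisms $C_1/\!\!/G_1$. The structure functors are given on objects by the structure maps of $C$, and on arrows by those of $G\times C$.*

**(d)** *Strict actions of $G$ on $C$ correspond bijectively to strict 2-functors from $G$, viewed as a one-object 2-category, to* **Cat** *that send the object to $C$.*

Parts (a)–(c) are the main result of [MP]. Part (d) allows the action to be given in either form.

## 2. Earlier proofs, and what is new

I know the following routes to the main result.

1. Morton and Picken prove (b) by calculating in a crossed module, with the help of its calculus of squares. They then deduce (c) and (a).
2. Chatterjee, Lahiri and Sengupta [CLS, Prop. 3.1] give the shortest printed proof of (a) that I know. They avoid crossed modules, note that the vertical category axioms are readily checked, and compute both sides of the interchange law. Their proposition does not treat the inverse functor or the transpose.
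3. A folklore argument for (b) starts from the fact that a group action on a set has an action groupoid. One applies this to $\mathrm{Hom}(K,G)$ acting on $\mathrm{Hom}(K,C)$ for every category $K$, observes naturality in $K$, and uses the Yoneda lemma. This is the representable description of groupoid objects in [nL].
4. The construction is a case of more general ones: the action double groupoid of Brown and Mackenzie [BM], when $C$ is a groupoid, and Paré's double category of elements [P, §3.7], recalled in [L, §2.2].

Each route defines operations that depend on the action and then establishes their axioms, directly or by transfer from sets. Here the operations are fixed in advance, and the action only selects a subset.

**Graph criterion.** *The product $B=C\times G\times C$ has a double category structure, depending only on $G$ and $C$, with the following property. An arbitrary map $G\times C\to C$ is a strict action if and only if its graph is a sub-double category of $B$. In that case the graph is isomorphic to $C/\!\!/G$.*

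The contribution of this note is this criterion and the resulting proof of (a)–(c). Each closure condition is literally one of (A1)–(A4), so no associativity, unit or interchange law is checked for $C/\!\!/G$. The proof uses no crossed modules and no Yoneda lemma, and it does not assume the result for sets. The theorem is elementary and route 3 is already short, so the saving over that route is in prerequisites more than in length.

The ingredients are classical. The groupoid of triples used below is a Brandt groupoid. For partial group actions on spaces, Abadie [A] describes the action groupoid as a set of triples; see also [MaPi, Prop. 4.3]. I have not found this device applied to the present theorem. The arrows-only treatment of categories, natural transformations and double categories follows Ehresmann [E] and Mac Lane [M].

## 3. Double categories

This section unpacks the definition and does not involve actions.

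A *double category* is a set $D$ with a horizontal category structure $(d,c,\circ)$ and a vertical category structure $(s,t,*)$, such that each operation of one commutes with each operation of the other:

| | $s$ | $t$ | $*$ |
|---|---|---|---|
| $d$ | $ds=sd$ | $dt=td$ | $d(b*a)=db*da$ |
| $c$ | $cs=sc$ | $ct=tc$ | $c(b*a)=cb*ca$ |
| $\circ$ | $s(a'\circ a)=sa'\circ sa$ | $t(a'\circ a)=ta'\circ ta$ | $(b'\circ b)*(a'\circ a)=(b'*a')\circ(b*a)$ |

Each equation is required whenever its parenthesized composites are defined. The elements of $D$ are the squares. The horizontal arrows form the subset $sD$, the vertical arrows form $dD$, and the objects form $dsD$.

All the axioms are equations between the six operations, and composability is also specified by equations. Hence **a subset closed under the six operations is a double category**. We call it a sub-double category.

The table can be read in two ways.

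- *Its columns* say that $s,t,*$ are functors for the horizontal structure. Then $sD$, the fixed set of $s$, is a horizontal subcategory, and $D\rightrightarrows sD$ is a category internal to **Cat** with the inclusion as unit. The internal category axioms are just the axioms of the vertical structure.
- *Its rows* say that $d,c,\circ$ are functors for the vertical structure. In the same way, $D\rightrightarrows dD$ is a category internal to **Cat**. This is the *transpose*.

Suppose that the vertical structure is a groupoid. The functors $d,c,\circ$ preserve its inverses, as all functors do. This says that vertical inversion is a horizontal functor, and it shows that $dD$ is a vertical subgroupoid. Thus:

> **(†)** If the vertical structure of $D$ is a groupoid, then $D\rightrightarrows sD$ is a groupoid in **Cat**, and its transpose $D\rightrightarrows dD$ is a category in **Gpd**.

## 4. Proof of the graph criterion and of (a)–(c)

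**Step 1: the ambient double category.** Horizontally, let $B=C\times G\times C$ be the product category. Vertically, put

$$s(y,g,x)=(x,1,x),\qquad t(y,g,x)=(y,1,y),\qquad (z,h,y)*(y,g,x)=(z,hg,x).$$

The vertical structure has one arrow from $x$ to $y$ for each $g\in G$, and it composes by group multiplication. It is therefore a groupoid, with $(y,g,x)^{-1}=(x,g^{-1},y)$. The maps $s,t,*$ are built from projections, the constant functor $1$ and the multiplication of $G$, so they are horizontal functors. Hence $B$ is a double category.

**Step 2: closure.** Let $(g,x)\mapsto g\cdot x$ be any map, with graph

$$\Gamma=\{(g\cdot x,\;g,\;x): g\in G,\ x\in C\}\subseteq B.$$

Apply the operations of $B$ to elements of $\Gamma$.

| Operation | Result | Always in $\Gamma$ if and only if |
|---|---|---|
| $d,\ c$ | $(d(g\cdot x),\,dg,\,dx)$, $\ (c(g\cdot x),\,cg,\,cx)$ | (A1) |
| $\circ$ | $\big((g'\cdot x')\circ(g\cdot x),\;g'\circ g,\;x'\circ x\big)$ | (A2) |
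| $s,\ t$ | $(x,1,x)$, $\ (g\cdot x,\,1,\,g\cdot x)$ | (A3) |
| $*$ | $(h\cdot(g\cdot x),\;hg,\;x)$ | (A4) |

The second row assumes the first: by (A1), two elements of $\Gamma$ are horizontally composable exactly when their last two coordinates are. So $\Gamma$ is a sub-double category if and only if the map is an action.

In that case, deleting the first coordinate is a bijection $\Gamma\to G\times C$ that carries the operations of $B$ to (H) and (V). This proves the criterion.

**Step 3: reading off the theorem.** The inverse of $(g\cdot x,g,x)$ in $B$ is $(x,g^{-1},g\cdot x)$. It lies in $\Gamma$ because $g^{-1}\cdot(g\cdot x)=x$. So (†) applies to $\Gamma$. Under the bijection of Step 2:

- horizontally, $\Gamma$ is $G\times C$ and $s\Gamma$ is $\{1\}\times C\cong C$;
- vertically, $\Gamma$ is $C_1/\!\!/G_1$ and $d\Gamma=G_0\times C_0$ is $C_0/\!\!/G_0$.

Part (a) follows, and the two conclusions of (†) are (b) and (c), with the stated structure functors. ∎

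Inverses were used only for the assertions about groupoids. The criterion therefore holds equally for strict actions of strict monoidal categories.

## 5. Proof of (d)

A strict 2-functor as in (d) is a functor $\Phi$ from $G$ to the category of endofunctors of $C$, such that $\Phi_1=\mathrm{id}_C$ and $\Phi_{hg}=\Phi_h\Phi_g$. Here juxtaposition denotes composition of functors and the Godement product of natural transformations.

For $\tau:F\Rightarrow F'$ and an arrow $x:p\to q$, write

$$\tau[x]=\tau_q\circ Fx=F'x\circ\tau_p$$

for the diagonal of the naturality square. On objects, $\tau[p]=\tau_p$. For $\tau':F'\Rightarrow F''$, $\sigma:K\Rightarrow K'$ and $x':q\to r$, we have

$$\mathrm{id}_F[x]=Fx,\qquad (\tau'\circ\tau)[x'\circ x]=\tau'[x']\circ\tau[x],\qquad (\sigma\tau)[x]=\sigma[\tau[x]]. \tag{N}$$

The first identity is immediate. Both sides of the second equal $\tau'_r\circ F'x'\circ\tau_q\circ Fx$, by naturality of $\tau$. Both sides of the third equal $\sigma_{F'q}\circ K\tau_q\circ KFx$.

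Given $\Phi$, put $g\cdot x=\Phi_g[x]$. This is an arrow $\Phi_{dg}(dx)\to\Phi_{cg}(cx)$, which gives (A1). The identities (N) give (A3), (A2) and (A4), respectively.

Conversely, suppose an action is given. For each object $u$ of $G$, the map $\Phi_u=u\cdot(-)$ is a functor, by (A1) and (A2). For $g:u\to v$, put $(\Phi_g)_p=g\cdot p$. For $x:p\to q$, (A2) gives

$$(g\cdot q)\circ(u\cdot x)=g\cdot x=(v\cdot x)\circ(g\cdot p).$$

So $\Phi_g$ is a natural transformation $\Phi_u\Rightarrow\Phi_v$, and $\Phi_g[x]=g\cdot x$. Evaluated at objects of $C$, (A1) and (A2) say that $\Phi$ is a functor. By (N), axioms (A3) and (A4) say that $\Phi_1=\mathrm{id}_C$ and $\Phi_{hg}=\Phi_h\Phi_g$.

The relation $g\cdot x=\Phi_g[x]$ holds in both constructions, and it determines each of $\Phi$ and the action from the other. So the constructions are mutually inverse. ∎

## 6. The explicit descriptions in [MP]

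The remaining general descriptions of $C/\!\!/G$ in [MP] follow by substitution.

**Crossed modules.** Suppose $G$ comes from a crossed module $(G_0,H,\rhd,\partial)$. Its arrows are the pairs $(\gamma,\chi):\gamma\to\partial(\chi)\gamma$. For $x:p\to q$, the square $((\gamma,\chi),x)$ has top $x$, bottom $(\gamma,\chi)\cdot x$, left side $(\gamma,p)$ and right side $(\partial(\chi)\gamma,q)$. Formulas (H) and (V) become

$$\big((\partial(\chi)\gamma,\chi'),\,x'\big)\circ\big((\gamma,\chi),\,x\big)=\big((\gamma,\chi'\chi),\;x'\circ x\big),$$

$$\big((\gamma',\chi'),\,(\gamma,\chi)\cdot x\big)*\big((\gamma,\chi),\,x\big)=\big((\gamma'\gamma,\;\chi'(\gamma'\rhd\chi)),\;x\big).$$

These are the composition laws of [MP].

**The horizontal 2-category.** Its 2-cells are the squares $(g,x)$ whose left and right sides are identities, that is, those with $g:1\to1$. Such a cell goes from $x:p\to q$ to $g\cdot x=x\circ(\Phi_g)_p$. By (H) and (V), the labels $g$ compose as they do in $G$.

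**The vertical 2-category.** Its 2-cells are the squares whose top and bottom are identities. So a 2-cell from $(u,p)$ to $(v,p)$ is an arrow $g:u\to v$ of $G$ for which $(\Phi_g)_p$ is an identity.
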